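# A pair-counting proof of the Bright–Gan projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bright–Gan exceptional set estimate for projections in $\mathbb F_q^n$, for every prime power $q$ and the full range of parameters. It uses only linear algebra, the Cauchy–Schwarz inequality and a double count of pairs of vectors. It also removes the factor $\log q$ from the estimate and gives explicit constants.

## 1. Introduction

Let $q$ be a prime power, let $1\le k\le n-1$, and put $m=n-k$. Let $G$ be the set of $k$-dimensional linear subspaces of $\mathbb F_q^n$. For a subspace $U$, let $U^\perp$ be its annihilator under the standard dot product, so that $\dim U^\perp=n-\dim U$. The projection associated with $V\in G$ is $\pi_V(x)=x+V^\perp$. Thus $|\pi_V(A)|$ is the number of cosets of $V^\perp$ that meet $A$. Put
$$E_s(A)=\{V\in G:\ |\pi_V(A)|<q^s\}.$$

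**Theorem (Bright–Gan [2]).** *Let $A\subset\mathbb F_q^n$ with $|A|=q^a$, where $0<a<n$, and let $0<s<\frac{a+2k-n}{2}$. Then*
$$|E_s(A)|\le C_{n,k,a,s}\,(\log q)\,q^{t},\qquad t=\max\{km+2(s-a),\ (k-1)m\}.$$

### Previous work

Chen [3] had proved, for prime $q$ and $0<s<\min\{a,k\}$, that $|E_s(A)|\lesssim q^{km+s-\max\{a,k\}}$. Fraser and Rakhmonov [4] obtained refinements for sets with good Fourier bounds.

Lund and Zhang [7, Corollary 9] derived further estimates from a new point–flat incidence theorem. In parts of the Bright–Gan range, these lower the exponent or remove the logarithm.

For prime $q$, the sharp exponents are now known up to $\varepsilon$-losses. This follows from Gan's reduction to the plane [5] and the recent Szemerédi–Trotter theorems of Lewko [6] and Miao–Xie [8]. That route is much longer, and its planar input fails over general $\mathbb F_q$ because of subfields.

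To my knowledge, the original argument of [2] is the only previous proof of the theorem in its full generality.

### What is new

We give a direct counting proof of the following stronger statement.

**Theorem 1.** *Let $A\subset\mathbb F_q^n$ be nonempty, let $K>0$, and let $E=\{V\in G:|\pi_V(A)|\le K\}$. Suppose that*
$$\theta:=\frac{K^2q^{\,n-2k}}{|A|}<1.$$

1. *If some line through the origin lies in every $V\in E$, then $|E|\le q^{-m}|G|$.*
2. *Otherwise,*
$$|E|\le\left(\frac{K}{(1-\theta)|A|}\right)^{2}|G|.$$

**Corollary 2 (Bright–Gan without the logarithm).** *If $|A|=q^a$ and $\delta:=a+2k-n-2s>0$, then*
$$|E_s(A)|\le \frac{4}{(1-2^{-\delta})^{2}}\;q^{\max\{km+2(s-a),\ (k-1)m\}}.$$

The condition $\delta>0$ is exactly $s<\frac{a+2k-n}{2}$, so Corollary 2 contains the Bright–Gan theorem. When $k=n-1$ and $a\ge n-1$, we have $2(s-a)<n-2-a\le-1$. The exponent is then $n-2$, which gives the special case in the abstract of [2].

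Section 2 contains the whole proof. Section 3 compares it with the original and credits its ingredients. Section 4, which is not needed for the proof, gives sharpness examples and an extension.

## 2. The proof

We put a weight on $\mathbb F_q^n$ for which every $V\in E$ is heavy and every line is light. Each $V\in E$ must then contain a large weight of linearly independent pairs, while any one such pair lies in few subspaces.

We use two standard facts.

**Collisions.** If $X,Y$ are independent, identically distributed, and take at most $M$ values, then Cauchy–Schwarz gives
$$\Pr[X=Y]=\sum_v\Pr[X=v]^2\ge 1/M. \tag{1}$$

**Subspaces through given vectors.** Let $1\le r\le n$. The group $GL_n(\mathbb F_q)$ is transitive on linearly independent $r$-tuples, so each such tuple lies in the same proportion $P_r$ of the members of $G$. This proportion equals the proportion of independent $r$-tuples that lie in one fixed $V\in G$. Hence
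$$P_r=\prod_{i=0}^{r-1}\frac{q^k-q^i}{q^n-q^i}\le q^{-rm}. \tag{2}$$

**Proof of Theorem 1.** Part 1 is (2) with $r=1$. Assume from now on that no line through the origin lies in every member of $E$.

*The weight.* Let $x,y$ be independent uniform points of $A$. For $\xi\in\mathbb F_q^n$ and $S\subset\mathbb F_q^n$, put
$$w(\xi)=\frac{q\Pr[\xi\cdot x=\xi\cdot y]-1}{q-1},\qquad w(S)=\sum_{\xi\in S}w(\xi).$$
By (1), $w\ge0$. Let $U$ be a subspace. The number of $\xi\in U$ with $\xi\cdot x=\xi\cdot y$ is $|U|$ if $x-y\in U^\perp$, and $|U|/q$ otherwise. Summing the definition of $w$ over $U$ therefore gives
$$w(U)=|U|\,\Pr[x-y\in U^\perp]. \tag{3}$$

Put $T=q^k/K$. We apply (3) to three kinds of subspace.

**(a)** *The total weight is* $w(\mathbb F_q^n)=q^n\Pr[x=y]=q^n/|A|$.

**(b)** *Every $V\in E$ has $w(V)\ge T$.* Indeed, $w(V)=q^k\Pr[\pi_V(x)=\pi_V(y)]\ge q^k/K$ by (1).

**(c)** *Every line $L$ through the origin has $w(L)\le\theta T$.* Choose $V\in E$ with $L\not\subset V$. Then $V^\perp\cap L^\perp=(V+L)^\perp$ has dimension $m-1$. The set $A$ is covered by at most $K$ cosets of $V^\perp$, and each meets $y+L^\perp$ in at most $q^{m-1}$ points. So
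$$w(L)=q\Pr[x\in y+L^\perp]\le q\cdot\frac{Kq^{m-1}}{|A|}=\theta T.$$

*The double count.* Let $V\in E$. By (b) and (c), deleting a line from $V$, or just the origin, leaves weight at least $(1-\theta)T$. Therefore
$$\sum_{\substack{\xi,\eta\in V\\ \text{independent}}}w(\xi)w(\eta)=\sum_{\xi\in V\setminus\{0\}}w(\xi)\,w(V\setminus\mathbb F_q\xi)\ \ge\ (1-\theta)^2T^2 .$$
Sum this over $V\in E$. By (2), each independent pair is counted at most $q^{-2m}|G|$ times. Using (a), we get
$$|E|\,(1-\theta)^2\,\frac{q^{2k}}{K^2}\ \le\ q^{-2m}|G|\,w(\mathbb F_q^n)^2=|G|\,\frac{q^{2k}}{|A|^2}.$$
This is part 2. ∎

**Proof of Corollary 2.** Take $K=q^s$. Then $E_s(A)\subset E$ and $\theta=q^{-\delta}\le2^{-\delta}$, so Theorem 1 gives
$$|E_s(A)|\le(1-2^{-\delta})^{-2}\max\{q^{-m},\,q^{2(s-a)}\}\,|G|.$$
It remains to use the standard bound $|G|\le4q^{km}$. This follows from the formula in (2):
$$\frac{q^{km}}{|G|}=q^{km}P_k\ge\prod_{j\ge1}(1-2^{-j})\ge\frac12\Big(1-\sum_{j\ge2}2^{-j}\Big)=\frac14. \qquad ∎$$

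## 3. Comparison and credit

The proof in [2] first disposes of sets that have many points in one hyperplane. It then takes four steps.

1. A Fourier high–low argument bounds $|E_s(A)|$ in terms of the largest number $M$ of exceptional subspaces through one nonzero vector.
2. To bound $M$, the set $A$ is cut into $q$ parallel slices. A Falconer-type exceptional set estimate in dimension $n-1$ is applied to each slice, with a threshold depending on the slice.
3. The sizes of the slices are dyadically pigeonholed, which costs the factor $\log q$.
4. Two further cases arise, and one is excluded for large $q$.

The proof above uses none of these steps. It never estimates $M$, uses no auxiliary projection or incidence theorem, and treats all $q$ alike. It also explains the form of the theorem. The hypothesis on $s$ says that the upper bound in (c) is smaller than the lower bound in (b). The factor $2$ in $2(s-a)$ appears because we count pairs.

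Several ingredients come from earlier work.

- The bound $Kq^{m-1}$ on hyperplane sections in (c) is the observation used in Case 1 of [2].
- If $\mu$ is the uniform probability measure on $A$, then $w(\xi)$ is the average of $|\widehat\mu(\lambda\xi)|^2$ over $\lambda\in\mathbb F_q^\times$. So (3) is a counting form of the Plancherel identity for subspaces used in [3, 4]. Using (a) and (b) to count single vectors is essentially the usual proof of the Falconer-type bound.
- The alternative between concentration near a subspace and many transverse tuples is familiar from the broad–narrow method of Bourgain and Guth [1].

The new step is to read the hyperplane bound as a bound on the weight of a line, and then to count independent pairs.

## 4. Complements

### 4.1 Sharpness of Theorem 1

Fix $n$ and $k$, and let $q\to\infty$. If $A=U^\perp$ for a subspace $U$, then
$$|\pi_V(A)|=\frac{|U^\perp+V^\perp|}{|V^\perp|}=q^{\,k-\dim(U\cap V)}.$$

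*Part 1 is asymptotically attained.* Take $\dim U=1$ and $K=q^{k-1}$. Then $\theta=1/q$ and $E=\{V:U\subset V\}$. So $|E|/|G|=P_1=(1+o(1))q^{-m}$.

*Part 2 is asymptotically attained when $k\ge2$.* Take $\dim U=3$ and $K=q^{k-2}$. Then $\theta=1/q$ and $E=\{V:\dim(U\cap V)\ge2\}$. These subspaces have no common line: given a line $L$, some plane in $U$ does not contain $L$, and that plane extends to a member of $G$ not containing $L$. Since $U$ contains $q^2+q+1$ planes,
$$\frac{|E|}{|G|}=(q^2+q+1)(P_2-P_3)+P_3=(1+o(1))\,q^{2-2m}=(1+o(1))\left(\frac{K}{(1-\theta)|A|}\right)^2.$$
When $k=1$, (b) and (c) are incompatible, so the case in part 2 never occurs.

*The hypothesis $\theta<1$ cannot be relaxed to $\theta\le1$.* Let $q=p^2$, $A=\mathbb F_p^2\times\mathbb F_q^{n-2}$ and $K=pq^{k-1}$. Then $\theta=1$. Suppose that $V$ contains a nonzero $\xi\in\mathbb F_p^2\times\{0\}$, and extend $\xi$ to a basis of $V$. The dot products of $x$ with this basis determine $\pi_V(x)$, and $\xi\cdot x\in\mathbb F_p$ for all $x\in A$. Hence $V\in E$.

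Such vectors $\xi$ span $p+1$ distinct lines. Inclusion–exclusion, with $P_2\le P_1/q$, gives
$$\frac{|E|}{|G|}\ge(p+1)P_1-\binom{p+1}{2}P_2\ge pP_1\ge\tfrac12\,q^{1/2-m}.$$
On the other hand, $\max\{q^{-m},(K/|A|)^2\}=q^{-m}$. So at $\theta=1$, no constant multiple of this maximum bounds $|E|/|G|$.

### 4.2 Longer tuples

Counting longer tuples gives further estimates under the same hypothesis.

**Proposition 3.** *In the setting of Theorem 1, for every integer $1\le j\le m$,*
$$\frac{|E|}{|G|}\le\max\left\{2q^{\,j-1-m},\ \left(\frac{K}{(1-\theta)|A|}\right)^{j+1}\right\}.$$

**Proof.** Suppose that some $j$-dimensional subspace $U$ meets every $V\in E$ nontrivially. Since $U$ contains at most $2q^{j-1}$ lines through the origin, (2) gives the first bound.

Otherwise, for each $j$-dimensional $U$ there is a $V\in E$ with $U\cap V=\{0\}$, so that $\dim(U+V)^\perp=m-j$. As in (c),
$$w(U)\le q^j\cdot\frac{Kq^{m-j}}{|A|}=\theta T.$$
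Since $w\ge0$, the same bound holds for subspaces of smaller dimension.

Now fix any $V\in E$ and choose $\xi_1,\dots,\xi_{j+1}\in V$ in turn, each outside the span of its predecessors. By (b), the available vectors have weight at least $(1-\theta)T$ at every step. So the independent $(j+1)$-tuples in $V$ have total product weight at least $((1-\theta)T)^{j+1}$. Summing over $V\in E$ and using (2) and (a) gives
$$|E|\,\big((1-\theta)T\big)^{j+1}\le q^{-(j+1)m}\,|G|\,\big(q^n/|A|\big)^{j+1},$$
which is the second bound. ∎

Thus, throughout the Bright–Gan range and for each $1\le j\le m$,
$$|E_s(A)|\lesssim_{j,\delta}q^{\,km-\min\{(j+1)(a-s),\ m+1-j\}}.$$
The case $j=1$ has the Bright–Gan exponent. The case $j=2$ has a strictly smaller exponent whenever $0<2(a-s)<m-1$.
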